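\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ $\Box$\medskip}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\qB}{\langle B\rangle}

\begin{document}

\title{\textbf{The Doob--Meyer decomposition under $G$-expectation and the application to $G$-Sobolev spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Song proved that a process splits in at most one way into a $G$-martingale and a predictable process of finite variation. We answer the question of existence. Every $G$-supermartingale $X\in S^2_G(0,T)$ has a canonical decomposition
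\[X_t=X_0+\int_0^tZ_sdB_s+K_t+X^p_t,\]
where $K$ is a non-increasing $G$-martingale and $X^p$ is a non-increasing process which equals the predictable compensator whenever there is one. The construction extends to all $G$-semimartingales. In general $X^p_t$ is only an increasing limit of elements of $L^1_G$, and this cannot be avoided: existence within $L^1_G$ fails for every notion of predictability that is local and gives uniqueness. We also prove, for quasi-continuous processes, the Doob--Meyer decomposition of $G$-submartingales conjectured by Pham and Zhang. As an application, we show that $W^{1,2;p}_G$ is the largest linear subspace of $W^{\frac12,1;p}_{\mathcal A_G}$ containing $\qB$, which characterizes the $G$-martingales that have Peng's representation.
\end{abstract}

\textbf{MSC-classification}: 60G44, 60G48, 60G65

\section{Introduction}

Peng's $G$-expectation $\E$ \cite{Peng} is the upper expectation of a family $\cP$ of martingale laws with uncertain volatility. The quadratic variation $\qB$ of the canonical process is therefore not deterministic, and there are non-constant continuous martingales with monotone paths, such as
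\begin{equation}\label{Keta}
K_t(\eta)=\frac12\int_0^t\eta_s:d\qB_s-\int_0^tG(\eta_s)ds,\qquad \eta\in M^1_G(0,T).
\end{equation}
Soner, Touzi and Zhang \cite{STZ} and Song \cite{S11} showed that a sufficiently integrable $G$-martingale is a stochastic integral plus a non-increasing $G$-martingale. The latter has the form (\ref{Keta}), with $\eta$ in a larger space, on a subspace of terminal values \cite{PSZ}. It need not have this form with $\eta\in M^1_G$ \cite{S26}.

The finite variation part of a process thus contains a martingale. The Doob--Meyer problem is to remove it, that is, to write
\begin{equation}\label{DM}
X_t=X_0+\int_0^tZ_sdB_s+K_t+C_t
\end{equation}
with $K$ a non-increasing $G$-martingale and $C$ a predictable compensator. Three earlier lines of work bear on this problem.
\begin{description}
\item[(1)] Song \cite{S19} proved that (\ref{DM}) is unique if $C=\int_0^\cdot\beta_sds$ with $\beta\in M^1_G$. In \cite{S26} he introduced a larger class of predictable processes, proved uniqueness in it, and pointed out limitations of penalization and of discrete approximation as routes to existence.
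\item[(2)] Li, Peng and Song \cite{LPS} wrote a $G$-supermartingale as a stochastic integral plus a non-increasing process. This gives the sum $K+C$ without separating its terms.
\item[(3)] Pham and Zhang \cite{PZ} considered a $G$-submartingale that is a semimartingale under every law, with uniform bounds. They conjectured that its decreasing variation is a $G$-martingale, so that the process is a $G$-martingale plus a non-decreasing process.
\end{description}

Our starting point is a necessary condition. Let $A$ be the finite variation part of $X$, let $F$ be predictable, and let $0\le\theta\le1$ be a localizing weight. If $\int\theta\,d(A-F)$ is a $G$-submartingale, then any reasonable compensator must satisfy $\theta\,dC\ge\theta\,dF$. It must also satisfy $dC\ge dA$. Denote by $X^p$ the least process obeying all these inequalities. Our main result, Theorem \ref{main}, says that these necessary conditions are already enough:
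\begin{center}
For every $G$-semimartingale $X$, the process $X-X^p$ is a $G$-martingale.
\end{center}
The process $X^p$ agrees with the compensators of \cite{S19,S26} whenever they exist. For a $G$-supermartingale it is continuous and non-increasing quasi-surely. For an arbitrary $G$-semimartingale it is integrable under all laws whose volatility stays away from the boundary, while on the boundary it can be infinite. We compute it for differences of convex functions of $B$. We also prove the conjecture in (3) for processes in $S^2_G$ and the weakly compact family $\cP$, and show that it fails for processes that are merely Borel.

The random variable $X^p_t$ is an increasing limit of elements of $L^1_G$, but $X^p$ need not itself be predictable in the sense of \cite{S19,S26}. It is singled out by minimality. Theorem \ref{nogo} shows that existence within $L^1_G$ is false: one bounded Lipschitz process defeats every local notion of predictability for which (\ref{DM}) is unique, and even $|B|$ has no predictable compensator in the sense of \cite{S26}. Corollary \ref{perron} gives a necessary and sufficient condition for such a compensator to exist.

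The difficulty is that each pair $(\theta,F)$ comes with its own optimal laws, and a sum of $G$-submartingales is usually not a $G$-submartingale. We need one law that serves all pairs. We obtain it by alternating rapidly between the optimal laws and then applying the minimax theorem. The alternating time sets are Song's \cite{S19,S26}, and Lemma \ref{sampling} is a quantitative form of his perturbation argument. Families of interior volatilities were used in \cite{PSZ}, and monotone limits of elements of $L^1_G$ in \cite{HP}. The definition of $X^p$ is modelled on Perron's minor functions and on the relaxed slope in the theory of gradient flows.

As an application we relate the two $G$-Sobolev spaces of Peng and Song \cite{PS}. A process $X$ has a second order derivative if and only if all the processes $\pm X+\frac12\gamma:\qB$ have compensators with densities in $M^1_G$ (Theorem \ref{sobolev}).

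Section 2 collects notation and tools. The main results are proved in Section 3, and the application is in Section 4. Section 5 is an appendix showing that a process in $S^2_G$ which is a semimartingale under every law, with uniform bounds, is a $G$-semimartingale.

\section{Some definitions and notations}

Let $\Omega_T=C_0([0,T];\mathbb R^d)$, with canonical process $B$ and raw filtration $(\cF_t)$. Let $\Sigma$ be a compact convex set of positive definite matrices with non-empty interior in the space $\mathbb S^d$ of symmetric matrices. Put $G(\gamma)=\frac12\max_{a\in\Sigma}\gamma:a$, where $\gamma:a=\mathrm{tr}(\gamma a)$. For $d=1$ this means $\Sigma=[\underline\sigma^2,\overline\sigma^2]$ with $0<\underline\sigma<\overline\sigma$.

Let $\cP$ be the set of laws under which $B$ is a martingale and $\qB$ is absolutely continuous with density in $\Sigma$. It is convex and weakly compact, and it represents the $G$-expectation \cite{DHP,DNS}. We write $\E[\xi]=\sup_{P\in\cP}E_P[\xi]$ also for Borel $\xi$. Quasi-surely (q.s.) means almost surely under every $P\in\cP$. For a compact convex set $\Sigma'\subset\Sigma$, the corresponding objects are denoted by $G'$, $\cP'$ and $\E'$.

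The space $L^p_G(\Omega_t)$ is the completion of the space $L_{ip}(\Omega_t)$ of bounded Lipschitz cylinder variables under $\E[|\cdot|^p]^{1/p}$. It is separable, and $\E_t$ denotes the conditional $G$-expectation. A process $\sum_i\xi_i1_{(t_i,t_{i+1}]}$ on a deterministic grid is \emph{simple} if each $\xi_i$ is bounded and $\cF_{t_i}$-measurable. It belongs to $M^0$ if $\xi_i\in L_{ip}(\Omega_{t_i})$, and to $M^0_1$ if moreover $0\le\xi_i\le1$. The completions of $M^0$ under $\E[\int_0^T|\cdot|^pdt]^{1/p}$ and $\E[(\int_0^T|\cdot|^2dt)^{p/2}]^{1/p}$ are $M^p_G$ and $H^p_G$. The completion of the bounded Lipschitz cylinder processes under $\E[\sup_t|\cdot|^p]^{1/p}$ is $S^p_G$. Finally,
\[\cP(s,P)=\{Q\in\cP:\ Q=P\text{ on }\cF_s\}\]
is a convex compact set. We use the following standard facts.

\begin{description}
\item[(P1)] For $\xi\in L^1_G(\Omega_T)$ the map $P\mapsto E_P[\xi]$ is continuous on $\cP$ \cite[Lemma 3.5]{S19}.
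\item[(P2)] If $Q_1,\dots,Q_m\in\cP(s,P)$ and $O_1,\dots,O_m\in\cF_s$ partition $\Omega_T$, then $\sum_jQ_j(\cdot\cap O_j)\in\cP(s,P)$. This is immediate from the definition of $\cP$.
\item[(P3)] For $\xi\in L_{ip}(\Omega_T)$ and $\Sigma'\subset\Sigma$ there are $Z\in H^2_G$ and $\eta\in M^1_G$ such that, q.s.,
\[\xi=\E'[\xi]+\int_0^TZ_tdB_t+K_T(\eta)+\int_0^T(G-G')(\eta_t)dt.\]
For $\Sigma'=\Sigma$ this is Peng's representation \cite{Peng}, and the proof is the same in general. One applies It\^o's formula to the solution of the $G'$-heat equation between observation times. By the interior Evans--Krylov estimate, its Hessian is uniformly continuous away from the next observation time $t_k$ and is $O((t_k-t)^{-1/2})$. Note that
\begin{equation}\label{w}
0\le-dK_t(\eta)\le w_tdt,\qquad w:=G(\eta)+G(-\eta)\in M^1_G.
\end{equation}
\item[(P4)] For a simple $\Sigma$-valued process $v$, L\'evy's theorem gives exactly one $P_v\in\cP$ with $d\qB=v\,dt$. For $\xi\in L^1_G(\Omega_T)$ we have $\E[\xi]=\sup_vE_{P_v}[\xi]$. Here $v$ may be restricted to elements of $M^0$ with values in compact subsets of $\mathrm{int}\,\Sigma$, or, if $d=1$, to simple processes with values in $\{\underline\sigma^2,\overline\sigma^2\}$. To see this, approximate $\eta$ in (P3) by an element of $M^0$ and let $v$ nearly maximize $\eta:v$.
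\end{description}

We also use Fan's minimax theorem \cite{Fan}. If $\mathcal Q\subset\cP$ is convex and compact, $\Theta$ is a convex set, and $\Phi:\mathcal Q\times\Theta\to\mathbb R$ is continuous and affine in its first variable and convex in its second, then $\max_{\mathcal Q}\inf_\Theta\Phi=\inf_\Theta\max_{\mathcal Q}\Phi$. The next lemma is a version of a formula of \cite{STZ}.

\begin{lemma}\label{cond}
Let $\xi\in L^1_G(\Omega_T)$, $s\in[0,T]$ and $P\in\cP$. Then $E_Q[\xi|\cF_s]\le\E_s[\xi]$ $P$-a.s. for all $Q\in\cP(s,P)$, with equality for some $Q$.
\end{lemma}
\begin{proof}
The inequality holds because $\E[\phi(\xi-\E_s[\xi])]=0$ for $0\le\phi\in L_{ip}(\Omega_s)$. Put $\Phi(Q,\phi)=E_Q[\xi-\phi]+E_P[\phi]$ on $\cP\times L_{ip}(\Omega_s)$. Then
\[\max_Q\Phi(Q,\phi)=\E[\E_s[\xi]-\phi]+E_P[\phi]\ge E_P[\E_s[\xi]].\]
By the minimax theorem, one $Q$ satisfies $\Phi(Q,\phi)\ge E_P[\E_s[\xi]]$ for all $\phi$. This forces $Q\in\cP(s,P)$ and the asserted equality.
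\end{proof}

Accordingly, as in \cite{PZ}, an adapted process $M$ whose values need not lie in $L^1_G$ is called a \emph{$G$-martingale} if
\begin{equation}\label{mart}
M_s=\mathop{\mathrm{ess\,sup}}_{Q\in\cP(s,P)}E_Q[M_t|\cF_s]\quad P\text{-a.s.},\qquad s\le t,\ P\in\cP.
\end{equation}
With $\le$ or $\ge$ in place of equality, it is a $G$-submartingale or a $G$-supermartingale. For processes with values in $L^1_G$ these are the usual notions.

Following \cite{S26}, let $\cV$ be the space of q.s. continuous processes $A$ with $A_0=0$, $A_t\in L^1_G(\Omega_t)$ and
\[\|A\|:=\E[V(A)]<\infty.\]
Here $V(A)$ is the total variation on $[0,T]$. The positive variation is $V^+(A)$. We write $\theta\cdot A=\int_0^\cdot\theta\,dA$, and $A\preceq A'$ if $A'-A$ is non-decreasing q.s. If $D\in\cV$ is a $G$-submartingale (or a $G$-martingale) and $\alpha\in M^0_1$, then so is $\alpha\cdot D$. Both properties pass to limits in $\|\cdot\|$. Under a single law, a continuous supermartingale of finite variation is non-increasing. Hence, for $A\in\cV$,
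\begin{equation}\label{dec}
A\text{ is a $G$-supermartingale}\iff A\preceq0\iff\E[(\alpha\cdot A)_T]\le0\text{ for all }\alpha\in M^0_1.
\end{equation}

\begin{definition}
A $G$-semimartingale is a process $X=X_0+\int_0^\cdot ZdB+A$ with $X_0\in\mathbb R$, $Z\in H^1_G$ and $A\in\cV$.
\end{definition}
The pair $(Z,A)$ is unique, and $X$ is a $G$-submartingale or a $G$-supermartingale exactly when $A$ is. By Theorem \ref{rao}, every $G$-supermartingale in $S^2_G$ is a $G$-semimartingale.

\section{Main results}

We first isolate the property of predictable processes that is needed. They can be divided into equal shares by a schedule that works for all laws.

\begin{definition}\label{class}
A linear space $\cN\subset\cV$ is a predictable class if it contains $\int_0^\cdot\beta\,dt$ for every $\beta\in M^1_G$, is stable under $F\mapsto\theta\cdot F$ for $\theta\in M^0$, and has the following property. Given $F^1,\dots,F^m\in\cN$, $N\in\mathbb N$ and $\varepsilon>0$, there are simple $\{0,1\}$-valued processes $\pi^1,\dots,\pi^N$ with sum $1$ such that
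\begin{equation}\label{split}
\E\Big[\Big|\int_0^T\Big(\pi^l-\frac1N\Big)dF^j\Big|\Big]\le\varepsilon\qquad\text{for all }j,l.
\end{equation}
\end{definition}

\begin{remark}\upshape
Let $J_{k,\lambda}=\bigcup_{i=0}^{k-1}(iT/k,(i+\lambda)T/k]$. The classes used in \cite{S19} and \cite[Proposition 3.1]{S26} are, respectively,
\begin{align*}
\cN_0&=\Big\{\int_0^\cdot\beta\,dt:\ \beta\in M^1_G\Big\},\\
\cN_1&=\Big\{F\in\cV:\ \lim_{k\to\infty}\E\Big[\Big|\int_0^t(1_{J_{k,\lambda}}-\lambda)dF\Big|\Big]=0\text{ for all }t\le T,\ 0<\lambda<1\Big\}.
\end{align*}
Both are closed under $\|\cdot\|$ and stable under integrands in $M^0$, and $\cN_0\subset\cN_1$. Taking $\pi^l=1_{J_{k,l/N}}-1_{J_{k,(l-1)/N}}$ with $k$ large shows that both are predictable classes.
\end{remark}

From now on $\cN$ is a fixed predictable class.

\begin{lemma}\label{mono}
(i) Let $\cT\subset\cV$ be convex and stable under $D\mapsto\alpha\cdot D$ for $\alpha\in M^0_1$. Fix $s$ and $P$, and suppose that $\sup_{Q\in\cP(s,P)}E_Q[D_T-D_s]\ge0$ for each $D\in\cT$. Then there is $Q\in\cP(s,P)$ under which each $D\in\cT$ is a.s. non-decreasing on $[s,T]$.

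(ii) A process $D\in\cV$ is a $G$-submartingale if and only if, for all $s$ and $P$, it is non-decreasing on $[s,T]$ under some $Q\in\cP(s,P)$.
\end{lemma}
\begin{proof}
(i) By (P1) and the minimax theorem, one $Q$ satisfies $E_Q[D_T-D_s]\ge0$ for all $D\in\cT$. Apply this to $(\phi1_{(u,v]})\cdot D$, where $s\le u<v$ and $\phi\in L_{ip}(\Omega_u)$ has values in $[0,1]$. It follows that $D$ is a $Q$-submartingale on $[s,T]$. Being continuous and of finite variation, it is non-decreasing there.

(ii) If $D$ is a $G$-submartingale, then by Lemma \ref{cond} part (i) applies to $\{\alpha\cdot D:\alpha\in M^0_1\}$. The converse follows from (\ref{mart}).
\end{proof}

\begin{lemma}\label{switch}
Let $D^1,\dots,D^m\in\cV$ be $G$-submartingales, and let $\chi^1,\dots,\chi^m$ be simple $\{0,1\}$-valued processes with $\sum_j\chi^j\le1$. For all $s$ and $P$ there is $Q\in\cP(s,P)$ under which every $\chi^j\cdot D^j$ is non-decreasing on $[s,T]$.
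\end{lemma}
\begin{proof}
Take a common grid $s=t_0<\dots<t_n=T$ and put $P_0=P$. Given $P_i$, choose $Q_j\in\cP(t_i,P_i)$ under which $D^j$ is non-decreasing after $t_i$. By (P2) there is $P_{i+1}\in\cP(t_i,P_i)$ that agrees with $Q_j$ on the event $\{\chi^j=1\text{ on }(t_i,t_{i+1}]\}\in\cF_{t_i}$, for every $j$. Later steps do not change the law on $\cF_{t_{i+1}}$, so $Q=P_n$ has the required property.
\end{proof}

For a compact convex set $\Sigma'\subset\mathrm{int}\,\Sigma$ there is $c>0$ with $(G-G')(\gamma)\ge c|\gamma|$. We may therefore fix an integer $N=N(\Sigma')$ such that
\begin{equation}\label{N}
N(G-G')(\gamma)\ge G(\gamma)+G(-\gamma),\qquad\gamma\in\mathbb S^d.
\end{equation}

\begin{lemma}\label{sampling}
If $F\in\cN$ and $D\in\cV$ is a $G$-submartingale, then $\E'[F_T]\le N\,\E[V^+(D+F)]$.
\end{lemma}
\begin{proof}
Let $\delta>0$ and take $\xi\in L_{ip}(\Omega_T)$ with $\E[|\xi-F_T|]\le\delta$. Let $\eta$ and $w$ be as in (P3). By (\ref{split}) there is a simple indicator $\chi$ with
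\[\E\big[|N(\chi\cdot F)_T-F_T|\big]\le\delta,\qquad\E\Big[\Big|\int_0^T\Big(\chi-\frac1N\Big)w\,dt\Big|\Big]\le\delta.\]
Lemma \ref{switch} gives $Q\in\cP$ under which $\chi\cdot D$ and $(1-\chi)\cdot K(\eta)$ are non-decreasing. By (P3), (\ref{w}) and (\ref{N}),
\[E_Q[\xi]\ge\E'[\xi]+E_Q\Big[\int_0^T\Big(\frac1N-\chi\Big)w\,dt\Big]\ge\E'[\xi]-\delta.\]
Moreover $(\chi\cdot F)_T\le(\chi\cdot(D+F))_T\le V^+(D+F)$ $Q$-a.s. Therefore
\[\E'[F_T]\le E_Q[F_T]+3\delta\le N\,\E[V^+(D+F)]+4\delta,\]
and $\delta$ is arbitrary.
\end{proof}

\begin{definition}
A process $D\in\cV$ is a part of $R\in\cV$ if $\inf_{\theta\in M^0_1}\|D-\theta\cdot R\|=0$. For a $G$-semimartingale $X$ with finite variation part $A$, let $\cT(X)$ be the set of all $G$-submartingales that are parts of $A-F$ for some $F\in\cN$.
\end{definition}

The set $\cT(X)$ contains $0$ and is stable under $D\mapsto\alpha\cdot D$ for $\alpha\in M^0_1$. The following proposition is the key step.

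\begin{proposition}\label{joint}
For all $s$ and $P$ there is a single $Q\in\cP(s,P)$ under which each $D\in\cT(X)$ is a.s. non-decreasing on $[s,T]$.
\end{proposition}
\begin{proof}
We apply Lemma \ref{mono}(i) to the convex hull of $\cT(X)$. It suffices to show that
\begin{equation}\label{sum}
\sup_{Q\in\cP(s,P)}E_Q\Big[\sum_{j=1}^m(D^j_T-D^j_s)\Big]\ge0\qquad\text{for }D^1,\dots,D^m\in\cT(X).
\end{equation}
Let $D^j$ be a part of $A-F^j$ and let $0<\delta<1$. Below, $O(\delta)$ denotes a random variable $\zeta$ with $\E[|\zeta|]\le c\delta$, where $c$ depends only on $m$, $\|A\|$ and the $\|F^j\|$.

\textbf{Step 1.} Choose $\theta_j\in M^0_1$ with $\|D^j-\theta_j\cdot(A-F^j)\|\le\delta^2$, and put
\[\bar\theta_j=\theta_j1_{\{\theta_j\ge\delta\}}1_{(s,T]},\qquad\Theta=\sum_j\bar\theta_j\le m,\qquad p_j=\bar\theta_j/\Theta,\]
with $0/0=0$. These processes are simple on a common grid $t_0<\dots<t_n$, and
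\begin{equation}\label{st1}
\sum_j(D^j_T-D^j_s)=\int_0^T\Theta\,dA-\sum_j\int_0^T\Theta p_j\,dF^j+O(\delta).
\end{equation}

\textbf{Step 2.} We replace the proportions $p_j$ by indicators. Take an integer $r\ge1/\delta$. Let $\pi^1,\dots,\pi^r$ satisfy (\ref{split}), with $r$ in place of $N$ and $\varepsilon=\delta/(nr)$, for all the processes $1_{(t_i,t_{i+1}]}\cdot F^j$. Define
\[b_{jl}=1_{\{p_1+\dots+p_{j-1}<l/r\le p_1+\dots+p_j\}},\qquad\chi^j=\sum_{l=1}^rb_{jl}\pi^l.\]
The $\chi^j$ are simple indicators, $\sum_j\chi^j=1_{\{\Theta>0\}}$, and $\chi^j=0$ where $\bar\theta_j=0$. In the identity
\[\chi^j-p_j=\sum_lb_{jl}\Big(\pi^l-\frac1r\Big)+\Big(\frac1r\sum_lb_{jl}-p_j\Big)\]
the last bracket is at most $1/r$ in absolute value. Since $\Theta b_{jl}$ is constant on each $(t_i,t_{i+1}]$,
\[\E\Big[\Big|\int_0^T\Theta(\chi^j-p_j)dF^j\Big|\Big]\le mnr\varepsilon+\frac mr\|F^j\|\le m\delta(1+\|F^j\|).\]
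No such estimate is needed for $A$, because $\sum_j\Theta\chi^j=\Theta$. Thus (\ref{st1}) gives
\[\sum_j(D^j_T-D^j_s)=\sum_j\int_0^T\Theta\chi^jd(A-F^j)+O(\delta)=\sum_j\int_s^T\frac{\Theta\chi^j}{\theta_j}dD^j+O(\delta).\]
The last equality uses $\Theta\chi^j/\theta_j\le m/\delta$ and the choice of $\theta_j$.

\textbf{Step 3.} By Lemma \ref{switch}, the last sum is non-negative under some $Q\in\cP(s,P)$. Letting $\delta\to0$ proves (\ref{sum}).
\end{proof}

Suppose that $C$ is a compensator of $X$, put $K=A-C\preceq0$, and let $\theta\cdot(A-F)$ be a $G$-submartingale. The requirement $\theta\cdot C\succeq\theta\cdot F$ of the introduction gives $K\preceq\theta\cdot K\preceq\theta\cdot(A-F)$. We therefore look for the greatest lower bound of $\cT(X)$. By a \emph{lower bound} we mean a process $K$ with values in $[-\infty,0]$ and $K_0=0$ such that, for each $D\in\cT(X)$, q.s.
\begin{equation}\label{lb}
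K_t\le K_s+D_t-D_s,\qquad s\le t.
\end{equation}

\begin{theorem}\label{main}
Let $X=X_0+\int_0^\cdot ZdB+A$ be a $G$-semimartingale. Then $\cT(X)$ has a q.s. unique greatest lower bound $K$. Put $X^p=A-K$, so that, wherever $K$ is finite,
\[X_t=X_0+\int_0^tZ_sdB_s+K_t+X^p_t.\]
\begin{description}
\item[(a)] $K$ is a non-increasing $G$-martingale. More precisely, for all $s$ and $P$ there is $Q\in\cP(s,P)$ with $K_T=K_s$ $Q$-a.s.
\item[(b)] $X^p_t$ is the increasing limit of a sequence in $L^1_G(\Omega_t)$. The paths of $K$ and $X^p$ are continuous and of finite variation on $\{K_T>-\infty\}$.
\item[(c)] For every compact convex $\Sigma'\subset\mathrm{int}\,\Sigma$ we have $\E'[|K_T|]\le(N(\Sigma')+1)\|A\|$.
\item[(d)] Let $F,H\in\cN$. Then $(X+F)^p=X^p+F$. If $X-F$ is a $G$-submartingale, then $X^p\succeq F$. If $X-H$ is a $G$-supermartingale, then $K$ is finite q.s. and $A\preceq X^p\preceq H$.
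\item[(e)] If $X-C$ is a $G$-martingale for some $C\in\cN$, then $X^p=C$.
\end{description}
\end{theorem}
\begin{proof}
\textbf{Step 1. Construction, (a) and (b).} Since $L^1_G(\Omega_T)$ is separable, there is a sequence $D^0=0,D^1,D^2,\dots$ that is dense in $\cT(X)$ for $L^1_G$-convergence at all dyadic times $t^n_i=iT2^{-n}$. Define $K^m$ pathwise as the continuous process starting at $0$ whose Stieltjes measure is the infimum of the measures $dD^0,\dots,dD^m$. Then $K^{m+1}\preceq K^m\preceq0$. Put $K=\lim_mK^m$. On $\{K_T>-\infty\}$ the convergence is uniform in time. By the usual formula for the infimum of measures, $K_t$ is the decreasing limit, as $n\to\infty$, of
\begin{equation}\label{riemann}
\sum_i\min_{0\le j\le n}\big(D^j_{t^n_{i+1}\wedge t}-D^j_{t^n_i\wedge t}\big)\in L^1_G(\Omega_t).
\end{equation}
This proves (b).

Inequality (\ref{lb}) holds for each $D^j$. Passing to q.s. convergent subsequences, we get it for any $D\in\cT(X)$ at dyadic times. It extends to all $s<t$ by approximating $[s,t]$ from inside, since $K$ is non-increasing and $D$ is continuous. Any other lower bound is at most (\ref{riemann}) at time $t$, so $K$ is the greatest one.

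Under the law $Q$ of Proposition \ref{joint}, every $K^m$ is constant on $[s,T]$, and hence so is $K$. As $K$ is non-increasing, (\ref{mart}) follows. This proves (a).

\textbf{Step 2. Proof of (c).} Fix $P\in\cP'$. Under $P$ we have $dK^m=\sum_{j\le m}\alpha_jdD^j$ for suitable non-negative weights with sum $1$, predictable in the classical sense. These weights can be approximated in $L^1(P(d\omega)\sum_j|dD^j|)$ by weights in $M^0_1$ with sum $1$. It is therefore enough to bound $\E'[-D_T]$ for $D=\sum_{j\le m}\alpha_j\cdot D^j$ with such weights.

By Proposition \ref{joint} and Lemma \ref{mono}(ii), $D$ is a $G$-submartingale. Let $D^j$ be a part of $A-F^j$. Given $\delta>0$, choose $\theta_j\in M^0_1$ with $\sum_j\|D^j-\theta_j\cdot(A-F^j)\|\le\delta$, and put $F=\sum_j(\alpha_j\theta_j)\cdot F^j\in\cN$. Since $0\le\sum_j\alpha_j\theta_j\le1$, we have $\|D+F\|\le\|A\|+\delta$. Lemma \ref{sampling} gives
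\[\E'[-D_T]\le\E'[F_T]+\|D+F\|\le(N+1)(\|A\|+\delta).\]

\textbf{Step 3. Proof of (d) and (e).} The first assertion holds because $\cT(X+F)=\cT(X)$. The second holds because $A-F\in\cT(X)$.

For the third, $A\preceq H$ by (\ref{dec}). Let $D\in\cT(X)$ be a part of $A-F$. We claim that $D\succeq A-H$. Fix $\alpha\in M^0_1$ and let $\xi=(\alpha\cdot(A-H-D))_T$. For $\theta\in M^0_1$ put $e=D-\theta\cdot(A-F)$ and $R=(\alpha\theta)\cdot(F-H)\in\cN$. Then
\[\alpha\cdot D+R=(\alpha\theta)\cdot(A-H)+\alpha\cdot e\]
has positive variation at most $V(e)$. Hence $\E'[R_T]\le N\|e\|$ by Lemma \ref{sampling}. Also
\[\xi=R_T+\int_0^T\alpha(1-\theta)d(A-H)-\int_0^T\alpha\,de\le R_T+V(e).\]
So $\E'[\xi]\le(N+1)\|e\|$, and taking the infimum over $\theta$ gives $\E'[\xi]\le0$. As $\Sigma'$ is arbitrary, (P4) gives $\E[\xi]\le0$, and the claim follows from (\ref{dec}). Thus $K^m\succeq A-H$ for all $m$, and so $A-H\preceq K\preceq0$. Finally, (e) is (d) with $F=H=C$.
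\end{proof}

\begin{corollary}
Every $G$-supermartingale $X\in S^2_G$ has the decomposition $X=M+X^p$, where $M=X_0+\int_0^\cdot ZdB+K$ is a $G$-martingale, $Z\in H^2_G$, the processes $K$ and $X^p$ are q.s. continuous and non-increasing, and $\E[|K_T|^2+|X^p_T|^2]<\infty$.
\end{corollary}
\begin{proof}
Combine Theorem \ref{rao} with Theorem \ref{main}, taking $H=0$ in (d).
\end{proof}

The next result is the decomposition conjectured by Pham and Zhang, in the present setting. It includes the aggregation of all its terms.

\begin{theorem}\label{PZthm}
Let $X\in S^2_G$ be a $G$-submartingale. Suppose that under each $P\in\cP$ it is a semimartingale whose finite variation part $A^P$ satisfies $\sup_PE_P[V(A^P)^2]<\infty$. Then
\[X=X_0+\int_0^\cdot ZdB-A^-+A^+,\]
where $Z\in H^2_G$, the processes $A^+$ and $A^-$ are the Jordan components of $A^P$ under every $P$, and $-A^-$ is a $G$-martingale.
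\end{theorem}
\begin{proof}
Theorem \ref{rao} provides $Z$ and $A\in\cV$. Define $A^\pm$ pathwise. By Lemma \ref{mono}(ii), for all $s$ and $P$ there is $Q\in\cP(s,P)$ with $A^-_T=A^-_s$ $Q$-a.s.
\end{proof}

In the rest of this section $d=1$. We normalize the quadratic variation by
\[x_t=\frac{2\qB_t-(\overline\sigma^2+\underline\sigma^2)t}{\overline\sigma^2-\underline\sigma^2}.\]
Then $|dx_t|\le dt$, and $K(\eta)=\frac14(\overline\sigma^2-\underline\sigma^2)\int_0^\cdot(\eta\,dx-|\eta|dt)$.

\begin{remark}\upshape
1) Theorem \ref{PZthm} fails for Borel processes. Take distinct numbers $a_1,a_2,\dots\in\Sigma$. Let $\tau_t$ be the largest $\tau$ such that $\qB$ is affine on $[t-\tau,t]$. Put $b_t=1$ if, for some $n$, the slope there is $a_n$ and $1/n<\tau_t\le2/n$. Put $b_t=-1$ otherwise, and let $X=\int_0^\cdot b\,dt$. Using the variances $a_n$ and $a_{n+1}$ in turn after time $s$, for durations $2/n$ and $2/(n+1)$, gives $X_t\ge X_s-3/n$ for all $t\ge s$. Hence $X$ is a $G$-submartingale. But each interval of increase is preceded by an interval of decrease that is at least as long, so $A^-_T\ge T/2$ q.s.

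2) In Theorem \ref{main}(c) one cannot take $\Sigma'=\Sigma$. The process $X_t=\sqrt{t-x_t}$ is bounded and non-decreasing. Using the variance $\underline\sigma^2$ shows that $X-\int_0^\cdot(t-x_t+\delta)^{-1/2}dt$ is a $G$-submartingale for each $\delta>0$. By (d), $X^p_t=\infty$ for $t>0$ under the law with constant variance $\overline\sigma^2$.
\end{remark}

To treat local times we need one more lemma.

\begin{lemma}\label{thin}
Let $D\in\cV$ be a $G$-submartingale. Suppose that there are simple indicators $\chi_n$ with $\E[\int_0^T\chi_ndt]\to0$ and $\E[\int_0^T(1-\chi_n)|dD|]\to0$. Then $D\succeq0$.
\end{lemma}
\begin{proof}
Let $\zeta=-(\alpha\cdot D)_T$ with $\alpha\in M^0_1$. Take $\xi\in L_{ip}(\Omega_T)$ with $\E[|\xi-\zeta|]\le\delta$, and let $\eta,w$ be as in (P3) with $\Sigma'=\Sigma$. By Lemma \ref{switch} there is $Q_n$ under which $\chi_n\cdot D$ and $(1-\chi_n)\cdot K(\eta)$ are non-decreasing. Then
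\[\E[\zeta]-2\delta\le E_{Q_n}[\zeta]+\E\Big[\int_0^T\chi_nw\,dt\Big]\le\E\Big[\int_0^T(1-\chi_n)|dD|\Big]+\E\Big[\int_0^T\chi_nw\,dt\Big]\to0.\]
Now apply (\ref{dec}) to $-D$.
\end{proof}

\begin{proposition}
Let $\cN=\cN_0$. Suppose that $\varphi''=g(y)dy+\nu$ is a finite signed measure, with $\nu$ singular. Then, writing $L^y$ for the local time of $B$ under each law,
\[\varphi(B)^p_t=\int_0^tG(g(B_s))ds+\frac12\int_{\mathbb R}L^y_t\,\nu(dy).\]
\end{proposition}
\begin{proof}
Tanaka's formula gives $\sup_{P,y}E_P[(L^y_T)^2]<\infty$. By Theorem \ref{rao}, $X=\varphi(B)$ is a $G$-semimartingale, with $A=\frac12\int L^y\varphi''(dy)$. For Borel $\psi\ge0$, the occupation formula gives
\[\E\Big[\int_0^T\psi(B_t)dt\Big]\le c\int\psi\,dy,\qquad\E\Big[\int_0^T\psi(B_t)|dA_t|\Big]\le c\int\psi\,d|\varphi''|.\]
In particular $g(B)\in M^1_G$. Let $S$ be a Lebesgue null set carrying $\nu$, and let $F=\int_0^\cdot\beta\,dt\in\cN_0$. Approximate $1_S$ in $L^1(dy+|\varphi''|)$ by Lipschitz functions with values in $[0,1]$, and then discretize time. This yields $\alpha_n\in M^0_1$ with
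\[\E\Big[\int_0^T|\alpha_n-1_S(B)|\big((1+|\beta|)dt+|dA|\big)\Big]\to0.\]
For $\beta=G(g(B))$ we get $K(g(B))=\lim_n(1-\alpha_n)\cdot(A-F)\in\cT(X)$.

Conversely, let $D\in\cT(X)$ be a part of $A-F$. Then $D'=1_S(B)\cdot D$ and $D''=D-D'$ are $G$-submartingales in $\cV$, being the limits of $\alpha_n\cdot D$ and $(1-\alpha_n)\cdot D$. Lemma \ref{thin}, with $\chi_n=1_{\{\alpha_n>1/2\}}$, gives $D'\succeq0$. The process $D''$ belongs to $\cT(\frac12g(B)\cdot\qB)$, so $D''\succeq K(g(B))$ by Theorem \ref{main}(e). Hence $K=K(g(B))$.
\end{proof}

We now show that leaving $L^1_G$ is unavoidable.

\begin{theorem}\label{nogo}
(i) Let $\mathcal C\subset\cV$ be any set that contains $0$ and is stable under $C\mapsto|x|\cdot C$. Suppose that for each $Y\in\cV$ there is at most one $C\in\mathcal C$ such that $Y-C$ is a $G$-martingale. Then for the bounded, Lipschitz, non-increasing process $X_t=-|x_t|-t$ there is no $C\in\mathcal C$ such that $X-C$ is a $G$-martingale. In particular, there is no such $C$ in any predictable class.

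(ii) There is no $C\in\cN_1$ such that $|B|-C$ is a $G$-martingale.
\end{theorem}
\begin{proof}
(i) Suppose that $K=X-C$ is a $G$-martingale. The process $|x|$ is Lipschitz in time with values in $L^1_G$, so discretization shows that $|x|\cdot K=|x|\cdot X-|x|\cdot C$ is a $G$-martingale. So is $|x|\cdot X=-\int_0^\cdot(x\,dx+|x|dt)$, which has the form (\ref{Keta}). Uniqueness gives $|x|\cdot C=0$.

Let $v$ be simple with values in $\{\underline\sigma^2,\overline\sigma^2\}$. Under $P_v$ the path $x$ has finitely many zeros. Since $C$ is continuous, $C=0$ $P_v$-a.s. By (P4), $\E[|C_t|]=0$ for all $t$. Hence $X$ is a $G$-martingale, which contradicts $X_T\le-T$.

Now let $C$ belong to a predictable class, with $K=X-C$ a $G$-martingale. Then $V(C)\le2T-K_T\in L^1_G$, so $|x|\cdot C$ lies in the closure of the class under $\|\cdot\|$. This closure is again a predictable class. Theorem \ref{main}(e) gives $|x|\cdot C=0$, and we conclude as before.

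(ii) Let $L=L^0\in\cV$ and suppose that $K=L-C$ is a $G$-martingale. Then $K\preceq0$, so $V(C)=C_T\in L^1_G$. With $\theta=|B|\wedge1$, discretization shows that $\theta\cdot C\in\cN_1$ and that $-\theta\cdot C=\theta\cdot K$ is a $G$-martingale. By Theorem \ref{main}(e), $\theta\cdot K=0$. Thus $dK$ is carried by $\{B=0\}$.

Let $\chi=\sum_i1_{\{|B_{t_i}|\le\delta\}}1_{(t_i,t_{i+1}]}$, and let $O$ be the event that $B$ oscillates by more than $\delta$ on some cell. Then
\[\E\Big[\int_0^T\chi\,dt\Big]\le c\delta+T\,\E[1_O],\qquad\E\Big[\int_0^T(1-\chi)|dK|\Big]\le\E[|K_T|1_O].\]
Both bounds are small if first $\delta$ and then the mesh are chosen small. By Lemma \ref{thin}, $K=0$, and so $L=C\in\cN_1$.

Let $v_k$ equal $\overline\sigma^2$ on $J_{k,1/2}$ and $\underline\sigma^2$ elsewhere, and let $q_k=\int_0^\cdot v_kdt$. Since $E_{P_{v_k}}[L_t]=(2q_k(t)/\pi)^{1/2}$,
\[E_{P_{v_k}}\Big[\int_0^T\Big(1_{J_{k,1/2}}-\frac12\Big)dL\Big]=\int_0^T\frac{(1_{J_{k,1/2}}-\frac12)v_k}{\sqrt{2\pi q_k}}\,dt\longrightarrow\frac{\overline\sigma^2-\underline\sigma^2}{4}\int_0^T\frac{dt}{\sqrt{\pi(\overline\sigma^2+\underline\sigma^2)t}}>0.\]
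This contradicts $L\in\cN_1$.
\end{proof}

\section{Application: characterization of the $G$-Sobolev spaces}

We return to general $d$. Peng and Song \cite{PS} defined two Sobolev spaces by completing the smooth cylinder processes. By \cite[Theorem 4.5]{PS} and \cite[Section 4]{S19}, they have the following descriptions, which we take as definitions.
\begin{itemize}
\item $W^{1,2;p}_G$ consists of the processes $X_0+\int ZdB+\int\beta\,dt+\frac12\int\eta:d\qB$ with $Z\in H^p_G$ and $\beta,\eta\in M^p_G$.
\item $W^{\frac12,1;p}_{\mathcal A_G}$ consists of the processes $X=X_0+\int ZdB+\int h\,dt+K$ in $S^p_G$ with $Z\in H^p_G$, $h\in M^p_G$ and $K$ a non-increasing $G$-martingale. One writes $\mathcal A_GX=h$.
\end{itemize}
The first space is contained in the second, with $\mathcal A_GX=\beta+G(\eta)$.

\subsection{Existence of a predictable compensator}

The following criterion can be checked one law at a time. For $\cN=\cN_0$ it decides whether a $G$-semimartingale in $S^1_G$ belongs to $W^{\frac12,1;1}_{\mathcal A_G}$. For $\cN=\cN_1$ it decides whether the dual predictable projection of \cite{S26} exists.

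\begin{corollary}\label{perron}
Let $\cN$ be closed under $\|\cdot\|$ and let $X$ be a $G$-semimartingale. The following conditions are equivalent:

(i) $X-C$ is a $G$-martingale for some $C\in\cN$;

(ii) for each $P\in\cP$ and $\varepsilon>0$ there are $F,H\in\cN$ such that $X-F$ is a $G$-submartingale, $X-H$ is a $G$-supermartingale, and $E_P[H_T-F_T]<\varepsilon$.
\end{corollary}
\begin{proof}
If (i) holds, take $F=H=C$. Assume (ii). By Proposition \ref{joint} and (\ref{dec}), the pairs $(F,H)$ with the two martingale properties form a convex set. Each such pair satisfies $F\preceq X^p\preceq H$. The minimax theorem gives pairs with $\E[H^n_T-F^n_T]\to0$. Hence $\|X^p-F^n\|\to0$ and $X^p\in\cN$. Now use Theorem \ref{main}(a).
\end{proof}

\subsection{The space $W^{1,2;p}_G$ and Peng's representation}

\begin{theorem}\label{sobolev}
Let $p\ge1$ and $X\in S^p_G$. The following conditions are equivalent:

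(i) $X\in W^{1,2;p}_G$;

(ii) $X+\frac12\gamma:\qB$ and $-X+\frac12\gamma:\qB$ belong to $W^{\frac12,1;p}_{\mathcal A_G}$ for every $\gamma\in\mathbb S^d$.

\noindent Thus $W^{1,2;p}_G$ is the largest linear subspace of $W^{\frac12,1;p}_{\mathcal A_G}$ that contains the entries of $\qB$.
\end{theorem}
\begin{proof}
Clearly (i) implies (ii). Assume (ii). Let $A$ be the finite variation part of $X$, and put $h^\pm(\gamma)=\mathcal A_G(\pm X+\frac12\gamma:\qB)$.

\textbf{Step 1.} By Theorem \ref{main}(d) and (e), $\mathcal A_GY\le h$ whenever $h\in M^1_G$ and $Y-\int h\,dt$ is a $G$-supermartingale. A sum of $G$-supermartingales is a $G$-supermartingale. Hence, q.s. for almost every $t$,
\begin{equation}\label{h}
h^\pm(\gamma)\le h^\pm(\gamma')+G(\gamma-\gamma'),\qquad G(\gamma+\gamma')\le h^+(\gamma)+h^-(\gamma')
\end{equation}
for all matrices $\gamma,\gamma'$ with rational entries. For $a\in\mathrm{int}\,\Sigma$ define
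\[r^\pm(a)=\inf_{\gamma\text{ rational}}\Big\{h^\pm(\gamma)-\frac12\gamma:a\Big\}.\]
These functions are concave in $a$. By (\ref{h}), $-h^\mp(0)\le r^\pm\le h^\pm(0)$ and $r^++r^-\ge0$.

Let $v\in M^0$ take values in a compact subset of $\mathrm{int}\,\Sigma$. For some $c>0$, (\ref{h}) gives $h^\pm(\gamma)-\frac12\gamma:v\ge c|\gamma|-h^\mp(0)$. Put $U=h^+(0)+h^-(0)\in M^p_G$. Restrict the infimum to a finite $\delta$-net, containing $0$, of the ball $\{|\gamma|\le R\}$. This changes $r^\pm(v)$ by at most $c'\delta+U1_{\{U>cR\}}$, where $c'$ depends only on $\Sigma$. Therefore $r^\pm(v)\in M^p_G$.

\textbf{Step 2.} We show that $\pm dA=r^\pm(v)dt$ under $P_v$. Fix the sign. For $Q\in\cP$ and $\mathbb S^d$-valued $\gamma\in M^0$ put
\[\Phi(Q,\gamma)=E_Q\Big[\pm A_T-\int_0^Tr^\pm_t(v_t)dt+\frac12\int_0^T\gamma_t:(d\qB_t-v_tdt)\Big].\]
Approximate $\gamma$ uniformly by a simple process $\bar\gamma$ with finitely many rational values $\gamma_j$. Apply Lemma \ref{switch} to the indicators $1_{\{\bar\gamma=\gamma_j\}}$ and the $G$-martingales $\pm A+\frac12\gamma_j:\qB-\int h^\pm(\gamma_j)dt$. Under the resulting law,
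\[\pm dA+\tfrac12\bar\gamma:d\qB\ge h^\pm(\bar\gamma)dt\ge\big(r^\pm(v)+\tfrac12\bar\gamma:v\big)dt.\]
Hence $\max_Q\Phi(Q,\gamma)\ge0$. By the minimax theorem, one $Q$ satisfies $\Phi(Q,\gamma)\ge0$ for all $\gamma$. The term linear in $\gamma$ must then vanish, so $d\qB=v\,dt$ and $Q=P_v$. Thus
\[E_{P_v}\Big[\pm A_T-\int_0^Tr^\pm_t(v_t)dt\Big]\ge0.\]
On the other hand, under $P_v$ we have $\pm dA\le(h^\pm(\gamma)-\frac12\gamma:v)dt$ for every rational $\gamma$, and so $\pm dA\le r^\pm(v)dt$. The assertion follows.

\textbf{Step 3.} By Step 2, $r^+(v)+r^-(v)=0$ $dt\otimes P_v$-a.e. A non-negative concave function on an open convex set that vanishes at one point vanishes everywhere. Fix $a_0\in\mathrm{int}\,\Sigma$. The variable $\int_0^T(r^++r^-)(a_0)dt\in L^1_G$ then vanishes under every $P_v$, and so q.s. by (P4). Consequently, q.s. for almost every $t$, the function $r^+=-r^-$ is affine:
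\[r^+(a)=\beta+\tfrac12\eta:a.\]
The coefficients are linear combinations of finitely many values of $r^+$, so $\beta,\eta\in M^p_G$. By Step 2, the element $|A_t-\int_0^t\beta\,ds-\frac12\int_0^t\eta:d\qB|$ of $L^1_G$ vanishes under every $P_v$. By (P4) it vanishes q.s.
\end{proof}

\begin{corollary}
Let $\xi\in L^q_G(\Omega_T)$ with $q>1$, and let $M_t=\E_t[\xi]$. Then $M=M_0+\int ZdB+K(\eta)$ for some $Z\in H^1_G$ and $\eta\in M^1_G$ if and only if, for both signs and every $\gamma\in\mathbb S^d$, the process $\pm M+\frac12\gamma:\qB$ has a compensator in $\cN_0$.
\end{corollary}
\begin{proof}
By \cite{S11}, $M$ is a $G$-semimartingale in $S^1_G$. Apply Theorem \ref{sobolev} with $p=1$, and note that $\beta+G(\eta)=\mathcal A_GM=0$.
\end{proof}

\section{Appendix: Semimartingales under every law}

For supermartingales the following result is essentially that of \cite{LPS}. The hypothesis is the uniform semimartingale bound studied in \cite{PZ}.

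\begin{theorem}\label{rao}
Let $X\in S^2_G$. Suppose that under each $P\in\cP$ it is a semimartingale, with canonical decomposition $X=X_0+M^P+A^P$, and that $\kappa^2:=\sup_PE_P[V(A^P)^2]<\infty$. Then $X=X_0+\int_0^\cdot ZdB+A$ with $Z\in H^2_G$ and $A\in\cV$. The hypothesis holds for every $G$-supermartingale in $S^2_G$.
\end{theorem}
\begin{proof}
For $\mathbb R^d$-valued $\theta\in M^0$ put $Y=X-\int_0^\cdot\theta\,dB\in S^2_G$ and $\Phi(P,\theta)=E_P[\langle Y\rangle_T]$. Let $[t]$ be the last point of a grid $(t_i)$ before $t$. By It\^o's formula,
\[\sum_i(Y_{t_{i+1}}-Y_{t_i})^2-\langle Y\rangle_T=2\int_0^T(Y_t-Y_{[t]})dY_t.\]
The $L^1(P)$-norm of the right-hand side is at most
\[c\,\E\big[\sup_t|Y_t-Y_{[t]}|^2\big]^{1/2}\big(\kappa+\Phi(P,\theta)^{1/2}\big).\]
The function $\Phi(\cdot,\theta)$ is bounded, since $Y\in S^2_G$ and $\kappa<\infty$. The displayed quantity therefore tends to $0$ with the mesh, uniformly in $P$. By (P1), $\Phi$ is continuous and affine in $P$. It is convex in $\theta$. The same estimate, along a subsequence of grids, gives Borel versions of $\langle X\rangle$ and $\langle X,B\rangle$ common to all laws.

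Let $a$ and $b$ be Borel versions of the time derivatives of $\qB$ and $\langle X,B\rangle$, and put
\[\rho=\langle X\rangle_T-\int_0^Tb_t^\top a_t^{-1}b_t\,dt.\]
By the Kunita--Watanabe decomposition, $\rho\ge0$ and $\inf_\theta\Phi(P,\theta)=E_P[\rho]$. A local martingale law that is absolutely continuous with respect to an element of $\cP$ belongs to $\cP$. So an extreme point $P$ of $\cP$ is extreme among all local martingale laws. By the Jacod--Yor theorem \cite{JY}, every $P$-martingale is then a constant plus a stochastic integral of $B$, and hence $\rho=0$ $P$-a.s. By Choquet's theorem every $P\in\cP$ is a mixture of extreme points, so $\rho=0$ q.s.

The minimax theorem now gives $\theta^n\in M^0$ with $\max_P\Phi(P,\theta^n)\to0$. The elements of $\Sigma$ are uniformly positive definite, so $(\theta^n)$ is a Cauchy sequence in $H^2_G$. Its limit $Z$ satisfies $\int_0^\cdot ZdB=M^P$ under every $P$. Hence $A=X-X_0-\int_0^\cdot ZdB$ belongs to $\cV$.

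Finally, a $G$-supermartingale is a supermartingale under every $P$ by Lemma \ref{cond}. The classical energy inequality gives $E_P[|A^P_T|^2]\le c\,E_P[\sup_t|X_t|^2]$ with a universal constant $c$.
\end{proof}

\renewcommand{\refname}{\large References}
\begin{thebibliography}{99}
\bibitem{DHP} Denis, L., Hu, M. and Peng, S. (2011). Function spaces and capacity related to a sublinear expectation: application to $G$-Brownian motion paths. \emph{Potential Anal.} 34, 139--161.
\bibitem{DNS} Dolinsky, Y., Nutz, M. and Soner, H. M. (2012). Weak approximation of $G$-expectations. \emph{Stochastic Process. Appl.} 122, 664--675.
\bibitem{Fan} Fan, K. (1953). Minimax theorems. \emph{Proc. Nat. Acad. Sci. U.S.A.} 39, 42--47.
\bibitem{HP} Hu, M. and Peng, S. (2021). Extended conditional $G$-expectations and related stopping times. \emph{Probab. Uncertain. Quant. Risk} 6, 369--390.
\bibitem{JY} Jacod, J. and Yor, M. (1977). \'Etude des solutions extr\'emales et repr\'esentation int\'egrale des solutions pour certains probl\`emes de martingales. \emph{Z. Wahrsch. Verw. Gebiete} 38, 83--125.
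\bibitem{LPS} Li, H., Peng, S. and Song, Y. (2018). Supermartingale decomposition theorem under $G$-expectation. \emph{Electron. J. Probab.} 23.
\bibitem{Peng} Peng, S. (2019). \emph{Nonlinear Expectations and Stochastic Calculus under Uncertainty}. Springer.
\bibitem{PS} Peng, S. and Song, Y. (2015). $G$-expectation weighted Sobolev spaces, backward SDE and path dependent PDE. \emph{J. Math. Soc. Japan} 67, 1725--1757.
\bibitem{PSZ} Peng, S., Song, Y. and Zhang, J. (2014). A complete representation theorem for $G$-martingales. \emph{Stochastics} 86, 609--631.
\bibitem{PZ} Pham, T. and Zhang, J. (2013). Some norm estimates for semimartingales. \emph{Electron. J. Probab.} 18. See also the preprint version, arXiv:1107.4020.
\bibitem{STZ} Soner, H. M., Touzi, N. and Zhang, J. (2011). Martingale representation theorem for the $G$-expectation. \emph{Stochastic Process. Appl.} 121, 265--287.
\bibitem{S11} Song, Y. (2011). Some properties on $G$-evaluation and its applications to $G$-martingale decomposition. \emph{Sci. China Math.} 54, 287--300.
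\bibitem{S19} Song, Y. (2019). Properties of $G$-martingales with finite variation and the application to $G$-Sobolev spaces. \emph{Stochastic Process. Appl.} 129, 2066--2085.
\bibitem{S26} Song, Y. (2026). Predictability and uniqueness of finite-variation decompositions under $G$-expectation. arXiv:2612.08609.
\end{thebibliography}

\end{document}
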